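\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\GL{\mathbf{GL}}
\newcommand\tran{{}^t}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Unitary periods and relative discrete series]{Unitary periods and relative discrete series:\\ a short local proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields with Galois involution $\sigma$. Smith proved that if $\tau\ncong{}^\sigma\tau$ is a discrete series representation of $\GL_n(E)$, then $\tau\times{}^\sigma\tau$ lies in the discrete spectrum of the quotient of $\GL_{2n}(E)$ by a quasi-split unitary group. We give a short, purely local proof that uses only the classical representation theory of the general linear group.
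\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $E/F$ be a quadratic extension of $p$-adic fields with Galois involution $\sigma$. Put $G=\GL_{2n}(E)$, and let $H\subset G$ be a quasi-split unitary group. An irreducible representation of $G$ is a relative discrete series (RDS) representation when it can be realized on functions on $H\backslash G$ that are square integrable modulo the centre. Smith \cite{smith} found a family of RDS representations that are not square integrable on $G$ itself. The purpose of this paper is to give a simpler proof of his theorem.

We know of two earlier proofs. Smith's proof rests on two substantial results. The first is the relative Casselman criterion of Kato and Takano \cite[Theorem 4.7]{KT10}. To apply it, he analyses the tori and the parabolic subgroups attached to the symmetric space. The second is the theorem of Feigon, Lapid and Offen that a discrete series representation distinguished by a unitary group is Galois invariant \cite[Corollary 13.5]{FLO}. That theorem is proved with automorphic forms, by globalizing distinguished supercuspidal representations (\textit{cf.}~\cite{HM}). For supercuspidal representations and $p\neq2$, Zou \cite{zou} has since given a local proof of it through the Bushnell--Kutzko theory of types. Smith's theorem also follows from the Plancherel formula of Beuzart-Plessis \cite{BP}, which depends on \cite{FLO}, on quadratic base change and on a comparison of local relative trace formulas.

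Here is the statement. We write $\times$ for normalized parabolic induction.

\begin{thm*}[Theorem \ref{thm-main}]
Let $\tau$ be a discrete series representation of $\GL_n(E)$ with $\tau\ncong{}^\sigma\tau$. Then $\pi=\tau\times{}^\sigma\tau$ is an RDS representation for $H\backslash G$, and it is not a discrete series representation of $G$. Moreover, the relative matrix coefficients of every $H$-invariant linear form on $\pi$ are square integrable modulo $H$ and the centre.
\end{thm*}

The hypotheses $p\neq2$ and $n\geq2$ of \cite{smith} will not be needed.

We keep Smith's guiding observation: the only constituents of the Jacquet modules of $\pi$ that could obstruct square integrability are $\tau\otimes{}^\sigma\tau$ and ${}^\sigma\tau\otimes\tau$, and these have no unitary period. We replace both of the results that he quotes by short direct arguments.

The main simplification is that Galois invariance follows from the Gelfand--Kazhdan method, applied to the map $x\mapsto\sigma(x)$ on Hermitian matrices. Every orbit of the upper-triangular unipotent group that can support a Whittaker distribution contains a matrix with entries in $F$. So all Whittaker distributions are $\sigma$-invariant. Such a distribution determines the representation from which it comes, so that representation is Galois invariant. This takes about a page, and needs neither automorphic forms nor types. To our knowledge the argument is new.

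The second simplification is in the passage from Jacquet modules to square integrability. We show only that the normalized relative matrix coefficients tend to zero along each edge of the dominant cone. They lie in finite-dimensional translation-stable spaces of functions, so exponential decay on the whole cone follows by linear algebra. Canonical liftings, uniform asymptotics and the structure theory of symmetric spaces are not required.

\begin{rmk}
Several ingredients are known, although we prove them here. Lemma \ref{lem-orbits} is part of the description of the relevant orbits in the theory of relative Kloosterman integrals of Jacquet and Ye (see \cite{jacquet}), and its first step is an instance of an argument of Springer \cite{springer}. The finite field analogue of Proposition \ref{prop-galois} is due to Gow \cite{gow}. For $p\neq2$, the statement of Proposition \ref{prop-criterion} is a consequence of \cite{KT10}. The identity \eqref{eq-key} is the usual wavefront argument \cite{KT08,lagier,SV}, and the map $\Lambda$ in the proof of Lemma \ref{lem-decay} plays the role of the invariant form on the Jacquet module constructed in \cite{KT08,lagier}. Lemma \ref{lem-gram} is an elementary case of the Cartan decomposition of \cite{BO,DS}. The invariant form in Lemma \ref{lem-dist} is the one used in \cite{smith}.
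\end{rmk}

The paper is arranged as follows. Section \ref{sec-notation} fixes notation and lists the classical results that we quote. Galois invariance is proved in Section \ref{sec-galois}, and a criterion for square integrability in Section \ref{sec-criterion}. The theorem is deduced in Section \ref{sec-rds}. Section \ref{sec-technical} contains a form of the Gram--Schmidt process that is used in Section \ref{sec-criterion}.

\section{Notation and preliminaries}\label{sec-notation}
Throughout, $F$ is a finite extension of $\mathbb Q_p$, for any prime $p$, and $\varpi$ is a uniformizer of $F$. For a scalar or matrix $g$ over $E$, write $\bar g=\sigma(g)$ and $g^*=\tran\bar g$. The standard basis vectors are $e_i$ and the matrix units are $e_{i,j}$.

Let $G_m=\GL_m(E)$. Inside $G_m$, let $Z$ be the centre, $N$ the upper-triangular unipotent subgroup and $B^-$ the lower-triangular Borel subgroup. For $r\geq1$, the group $K_r=1+\varpi^r\mathrm{Mat}_m(\mathcal O_E)$ factors as $(K_r\cap N)(K_r\cap B^-)$. Let $P_i=M_iN_i$ be the block upper-triangular parabolic subgroup of type $(i,m-i)$, and put
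\[
t_i=\diag(\varpi 1_i,1_{m-i}),\qquad A^-=\{t_1^{k_1}\cdots t_{m-1}^{k_{m-1}}:k_1,\dots,k_{m-1}\geq0\}.
\]
Let $\delta(\diag(a_1,\dots,a_m))=\prod_{i<j}|a_i/a_j|_E$. Note that $\delta(t_i)=\delta_{P_i}(t_i)$.

Fix a nontrivial character $\psi_F$ of $F$, put $\psi_E=\psi_F\circ\tr_{E/F}$, and define $\psi(u)=\psi_E(\sum_iu_{i,i+1})$ for $u\in N$. Both $\psi_E$ and $\psi$ are $\sigma$-invariant.

Representations are smooth and complex. We write $\wt\rho$ for the contragredient of $\rho$, $\omega_\rho$ for its central character, $\rho_{N_i}$ for its normalized Jacquet module along $P_i$, and ${}^\sigma\rho(g)=\rho(\bar g)$. A discrete series representation is irreducible and has unitary central character. By convention, $G_0$ is the trivial group, and $\omega_\rho=1$ for its irreducible representation $\rho$.

\subsection{Hermitian matrices and distinguished representations}\label{sec-hermitian}
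Let $X_m=\{x\in G_m:x^*=x\}$. The group $G_m$ acts on $X_m$ by $x\cdot g=g^*xg$, and preserves the measure $|\det x|_F^{-m}\,dx$. It acts on functions by $(gf)(x)=f(x\cdot g)$. The stabilizer $H^x$ of $x$ is a unitary group.

The differential of $g\mapsto x\cdot g$ at the identity is $Y\mapsto xY+(xY)^*$, which maps onto the Hermitian matrices. So every open subgroup of $G_m$ has open orbits on $X_m$. If $x$ is diagonal, the differential is still onto when $Y$ is restricted to be lower triangular. Consequently,
\begin{equation}\label{eq-open}
\text{$H^xC$ is a neighbourhood of $1$ in $G_m$}
\end{equation}
for every diagonal $x\in X_m$ and every open subgroup $C$ of $B^-$.

\begin{defn}
A representation $(\pi,V)$ of $G_m$ is \emph{$H^x$-distinguished} if $\Hom_{H^x}(\pi,1)\neq0$. Suppose that $\pi$ is irreducible, with unitary central character. A form $\lambda\in\Hom_{H^x}(\pi,1)$ is \emph{square integrable} if
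\[
\int_{ZH^x\backslash G_m}|\lambda(\pi(g)v)|^2\,dg<\infty\qquad\text{for all }v\in V.
\]
We call $\pi$ an \emph{RDS representation} if it has a nonzero square integrable form.
\end{defn}

In that case, sending $v$ to the relative matrix coefficient $g\mapsto\lambda(\pi(g)v)$ embeds $\pi$ in $L^2(ZH^x\backslash G_m,\omega_\pi)$.

\subsection{Classical results}
We use freely that irreducible representations are admissible, and that their Jacquet modules have finite length. We also quote the following five facts. None of them concerns unitary periods.

\begin{enumerate}
\item[(A)] \cite[Theorems 9.3 and 9.7]{zelevinsky}. A discrete series representation $\tau$ of $G_m$ is generic, that is, $\Hom_N(\tau,\psi)\neq0$. If $\tau_1$ and $\tau_2$ are discrete series representations, then $\tau_1\times\tau_2$ is irreducible.

\item[(B)] \cite[Theorem 2]{GK}. If $\rho$ is an irreducible representation of $G_m$, then $g\mapsto\rho(\tran g^{-1})$ is equivalent to $\wt\rho$.

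\item[(C)] \cite[Theorem 4.4.6]{casselman}, \cite[Proposition III.1.1]{waldspurger}. If $\tau$ is a discrete series representation of $G_m$ and $0<i<m$, then $|\omega_\alpha(\varpi)|<1$ for every irreducible subquotient $\alpha\otimes\beta$ of $\tau_{N_i}$.

\item[(D)] \cite[Lemma 2.12]{BZ77}. Let $\tau_1,\tau_2$ be irreducible representations of $G_n$. Every irreducible subquotient of $(\tau_1\times\tau_2)_{N_i}$ is a subquotient of some $(\alpha_1\times\alpha_2)\otimes(\beta_1\times\beta_2)$, where $i=i_1+i_2$, $0\leq i_j\leq n$, and $\alpha_j\otimes\beta_j$ is an irreducible subquotient of $(\tau_j)_{N_{i_j}}$.

\item[(E)] \cite[Theorems 6.9 and 6.15]{BZ76}. Let a linear algebraic $F$-group act $F$-rationally on an $F$-variety, and let $R$ and $X$ be their sets of $F$-points. If a smooth unitary character $\chi$ of $R$ is nontrivial on the stabilizer of each point of $X$, then $\Hom_R(C_c^\infty(X),\chi)=0$.
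\end{enumerate}

\section{Unitary periods and Galois invariance}\label{sec-galois}
In this section we show that a discrete series representation with a unitary period is Galois invariant.

\begin{lem}\label{lem-orbits}
Every $N$-orbit in $X_m$ contains a point $x$ such that either $\bar x=x$ or $\psi$ is nontrivial on $N\cap H^x$.
\end{lem}

\begin{proof}
Let $x'\in X_m$. By the Bruhat decomposition, $x'\in N^*xN$ for a unique monomial matrix $x$. Uniqueness gives $x^*=x$. Moving $x'$ in its orbit, we may assume that $x'=xu$ with $u\in N$, and then $xu=u^*x$. The square root $u^{1/2}\in N$ is a polynomial in $u$ with rational coefficients, so $xu^{1/2}=(u^{1/2})^*x$. Thus $x'=x\cdot u^{1/2}$, and $x$ lies in the orbit.

Suppose that $\psi$ is trivial on $N\cap H^x$. Write $xe_i=a_ie_{w(i)}$. Since $x$ is Hermitian, the permutation $w$ satisfies $w^2=1$, and $a_{w(i)}=\bar a_i$. Let $i$ be an index with $w(i)>w(i+1)$. For $c\in E$, the matrix
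\[
Y=ce_{i,i+1}-x^{-1}(ce_{i,i+1})^*x=ce_{i,i+1}-\overline{ca_i/a_{i+1}}\;e_{w(i+1),w(i)}
\]
is strictly upper triangular and satisfies $Y^*x+xY=0$. Hence $\exp Y\in N\cap H^x$, and
\[
1=\psi(\exp Y)=
\begin{cases}
\psi_E\bigl(c(1-a_i/a_{i+1})\bigr)&\text{if }w(i)=w(i+1)+1,\\
\psi_E(c)&\text{otherwise.}
\end{cases}
\]
As $c$ is arbitrary, $w(i)=w(i+1)+1$ and $a_i=a_{i+1}$.

Cut $\{1,\dots,m\}$ into the maximal intervals on which $w$ decreases. We have shown that $a_i$ is constant on each of them, and that $w$ maps each of them onto an interval. These images are disjoint, and $w$ increases across each cut, so they come in increasing order. Therefore $w$ maps each interval to itself. It follows that $a_i=a_{w(i)}=\bar a_i$ for all $i$.
\end{proof}

For $f\in C_c^\infty(X_m)$, put $f^\sigma(x)=f(\bar x)$. Then $(gf)^\sigma=\bar gf^\sigma$ for $g\in G_m$.

\begin{cor}\label{cor-distribution}
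If $D\in\Hom_N(C_c^\infty(X_m),\psi)$, then $D(f^\sigma)=D(f)$ for all $f$.
\end{cor}

\begin{proof}
Extend $\psi$ to a character $\chi$ of $R=N\rtimes\{1,\sigma\}$ by $\chi(\sigma)=-1$. The distribution $f\mapsto D(f)-D(f^\sigma)$ transforms under $R$ by $\chi$. By Lemma \ref{lem-orbits}, $\chi$ is nontrivial on every stabilizer. Now apply (E).
\end{proof}

\begin{prop}\label{prop-galois}
Let $\tau$ be a discrete series representation of $G_m$. If $\tau$ is $H^x$-distinguished for some $x\in X_m$, then $\tau\cong{}^\sigma\tau$.
\end{prop}

\begin{proof}
Let $0\neq\lambda\in\Hom_{H^x}(\tau,1)$. For a vector $v$, define a locally constant function $\varphi_v$ on $X_m$ by $\varphi_v(x\cdot g)=\lambda(\tau(g)v)$, and by zero off the orbit of $x$. Integration against the invariant measure gives a nonzero, hence surjective, $G_m$-map
\[
\Phi:C_c^\infty(X_m)\to\wt\tau,\qquad \Phi(f)(v)=\int_{X_m}f\varphi_v .
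\]
By (A), there is a nonzero $\xi\in\Hom_N(\wt\tau,\psi)$. Put $D=\xi\circ\Phi$. Since $\wt\tau$ is irreducible,
\[
\ker\Phi=\{f:D(gf)=0\text{ for all }g\in G_m\}.
\]
Corollary \ref{cor-distribution} gives $D(gf^\sigma)=D(\bar gf)$, so $\ker\Phi$ is stable under $f\mapsto f^\sigma$. This involution therefore descends to an isomorphism $\wt\tau\to{}^\sigma\wt\tau$. Taking contragredients completes the proof.
\end{proof}

\section{A criterion for relative square integrability}\label{sec-criterion}
Throughout this section, $(\pi,V)$ is an irreducible representation of $G_m$ that has unitary central character and satisfies the following condition.

\begin{itemize}
\item[$(*)$] If $0<i<m$, if $\alpha\otimes\beta$ is an irreducible subquotient of $\pi_{N_i}$, and if $|\omega_\alpha(\varpi)|\geq1$, then $\alpha$ is not distinguished by any unitary group.
\end{itemize}

\begin{prop}\label{prop-criterion}
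For every $x\in X_m$, every $\lambda\in\Hom_{H^x}(\pi,1)$ is square integrable.
\end{prop}

Before proving the proposition, we establish the required decay on $A^-$.

\begin{lem}\label{lem-decay}
Let $y\in X_m$ be diagonal and let $\lambda\in\Hom_{H^y}(\pi,1)$. For every $v\in V$, the function
\[
f_v(t)=\delta(t)^{-1/2}\lambda(\pi(t)v)
\]
is square summable on $A^-$.
\end{lem}

\begin{proof}
Every vector of $V$ is fixed by a group of the form $C=K_r\cap B^-$. Given $C$, use \eqref{eq-open} to choose $K=K_s$ with $s\geq r$ and $K\subset H^yC$. For $t\in A^-$ we have $t^{-1}Ct\subset C$, so $\pi(t)$ preserves $V^C$. Writing $tu=(tut^{-1})t$, we obtain
\begin{equation}\label{eq-key}
f_{\pi(u)v}(t)=f_v(t)\qquad\text{if }v\in V^C,\ t\in A^-\text{ and }tut^{-1}\in K.
\end{equation}
We use this identity twice.

\smallskip
\emph{Step 1: for all $v\in V$ and $0<i<m$, we have $f_v(t_i^k)\to0$ as $k\to\infty$.}
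Let $\Lambda(v)$ be the class of $(f_v(t_i^k))_{k\geq0}$ in the space of complex sequences modulo those that are eventually zero. If $u\in N_i$, then $t_i^kut_i^{-k}\to1$. So $\Lambda$ factors through $\pi_{N_i}$, by \eqref{eq-key}. It carries $\pi_{N_i}(t_i)$ to the shift operator on sequences. It is also invariant under $H^y\cap M_i$, because this group commutes with $t_i$ and $\delta_{P_i}$ is trivial on it. Here $H^y\cap M_i$ is the product of the unitary groups of the two diagonal blocks of $y$.

The finite length representation $\pi_{N_i}$ is the direct sum of the generalized eigenspaces $W_c$ of $t_i$. These are $M_i$-stable, and an irreducible subquotient $\alpha\otimes\beta$ of $W_c$ has $\omega_\alpha(\varpi)=c$. If $|c|\geq1$, then by $(*)$ no such subquotient has a nonzero $H^y\cap M_i$-invariant linear form. Going up a composition series, we find that $\Lambda(W_c)=0$. If $|c|<1$, then each sequence in $\Lambda(W_c)$ is eventually equal to $c^k$ times a polynomial in $k$, and so tends to zero. This proves Step 1.

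\smallskip
\emph{Step 2: from the edges to the cone.}
Fix $C$ and $K$ as above, and let $\mathcal F=\{f_v:v\in V^C\}$. We have $K\subset(K\cap N)C$, and $t(K\cap N)t^{-1}\subset K$ for $t\in A^-$. By \eqref{eq-key}, $f_v$ is unchanged when $v\in V^C$ is replaced by its average over $K$. Since $V^K$ is finite dimensional, so is $\mathcal F$.

As $V^C$ is stable under $A^-$, the space $\mathcal F$ is stable under the operators $(S_if)(t)=f(t_it)$. By Step 1,
\[
(S_i^kf_v)(t)=\delta(t)^{-1/2}f_{\pi(t)v}(t_i^k)\to0\qquad(k\to\infty)
\]
for every $t\in A^-$. In a finite-dimensional space of functions, pointwise convergence is convergence in any norm. Thus $S_i^k\to0$, so $S_i$ has spectral radius less than $1$, and there is $\epsilon<1$ with $\|S_i^k\|=O(\epsilon^k)$ for all $i$. Hence, for $f\in\mathcal F$,
\[
f(t_1^{k_1}\cdots t_{m-1}^{k_{m-1}})=(S_1^{k_1}\cdots S_{m-1}^{k_{m-1}}f)(1)=O(\epsilon^{k_1+\dots+k_{m-1}}),
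\]
which is square summable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-criterion}]
By Lemma \ref{lem-gram} below, $G_m=ZH^x\,\Gamma A^-\Omega$, where $\Omega$ is compact, $\Gamma$ is finite, and $x\cdot\gamma$ is diagonal for each $\gamma\in\Gamma$. Enlarging $\Omega$, we may assume that it is a union of $d$ cosets $K_1g$.

Write $\vol(\cdot)$ for the measure of the image of a set in $ZH^x\backslash G_m$. For $t\in A^-$, the set $K_1tK_1$ is a union of $[K_1:K_1\cap t^{-1}K_1t]=\delta(t)^{-1}$ cosets $K_1g$. So $\gamma t\Omega$ is covered by $d\,\delta(t)^{-1}$ right translates of $\gamma K_1$, and
\[
\vol(\gamma t\Omega)\leq d\,\delta(t)^{-1}\vol(\gamma K_1).
\]
For $v\in V$ the set $\pi(\Omega)v$ is finite, and we get
\[
\int_{ZH^x\backslash G_m}|\lambda(\pi(g)v)|^2\,dg
\leq d\sum_{\substack{\gamma\in\Gamma\\ v'\in\pi(\Omega)v}}\vol(\gamma K_1)\sum_{t\in A^-}\delta(t)^{-1}|\lambda(\pi(\gamma t)v')|^2.
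\]
Each inner sum converges by Lemma \ref{lem-decay}, applied to the $H^{x\cdot\gamma}$-invariant form $\lambda\circ\pi(\gamma)$.
\end{proof}

\section{Relative discrete series for the quasi-split unitary group}\label{sec-rds}
We return to $G=G_{2n}$. The quasi-split unitary groups in $G$ are those of the hyperbolic Hermitian forms, so they are all conjugate. We may therefore take
\[
H=H^{x_0},\qquad x_0=\begin{pmatrix}0&1_n\\1_n&0\end{pmatrix}.
\]
Let $\tau$ be a discrete series representation of $G_n$, and let $\pi=\tau\times{}^\sigma\tau$ be the representation induced from $Q=P_n$. By (A), $\pi$ is irreducible. Its central character is unitary.

\subsection{Distinction of the induced representation}

\begin{lem}\label{lem-dist}
The representation $\pi$ is $H$-distinguished.
\end{lem}

\begin{proof}
The group $Q\cap H$ is the Siegel parabolic subgroup of $H$. It consists of the matrices
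\[
q=\begin{pmatrix}a&0\\0&(a^*)^{-1}\end{pmatrix}\begin{pmatrix}1_n&b\\0&1_n\end{pmatrix},\qquad a\in G_n,\quad b^*=-b,
\]
and $\delta_Q(q)^{1/2}=|\det a|_E^n=\delta_{Q\cap H}(q)$. The element $q$ acts on $\tau\otimes{}^\sigma\tau$ by $\tau(a)\otimes\tau(\tran a^{-1})$. By (B), there is a nonzero $Q\cap H$-invariant linear form $\ell$ on $\tau\otimes{}^\sigma\tau$. For $\phi$ in the space of $\pi$, the function $h\mapsto\ell(\phi(h))$ then transforms on the left by $\delta_{Q\cap H}$. Hence
\[
\lambda(\phi)=\int_{(Q\cap H)\backslash H}\ell(\phi(h))\,dh
\]
is a well-defined $H$-invariant linear form.

To see that $\lambda\neq0$, choose $\phi$ with $\ell(\phi(1))\neq0$. There is a locally constant function $\eta$ on $(Q\cap H)\backslash H$ with $\eta(h)\ell(\phi(h))=|\ell(\phi(h))|$. This quotient is compact, so it is a closed subspace of $Q\backslash G$, and $\eta$ extends to a locally constant function on $Q\backslash G$. Then $\eta\phi$ lies in the space of $\pi$, and $\lambda(\eta\phi)>0$.
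\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm-main}
Suppose that $\tau\ncong{}^\sigma\tau$. Then $\pi=\tau\times{}^\sigma\tau$ is an RDS representation for $H\backslash G$, and it is not a discrete series representation of $G$. Moreover, every $\lambda\in\Hom_H(\pi,1)$ is square integrable.
\end{thm}

\begin{proof}
We verify $(*)$. Let $0<i<2n$, and let $\alpha\otimes\beta$ be an irreducible subquotient of $\pi_{N_i}$ with $|\omega_\alpha(\varpi)|\geq1$. In the notation of (D), with $\tau_1=\tau$ and $\tau_2={}^\sigma\tau$, we have
\[
\omega_\alpha(\varpi)=\omega_{\alpha_1}(\varpi)\,\omega_{\alpha_2}(\varpi).
\]
The $j$-th factor has absolute value $1$ if $i_j\in\{0,n\}$. Otherwise it has absolute value less than $1$, by (C). So $(i_1,i_2)$ is $(n,0)$ or $(0,n)$, and $\alpha$ is $\tau$ or ${}^\sigma\tau$. By Proposition \ref{prop-galois}, neither is distinguished by any unitary group. Thus $(*)$ holds.

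By Proposition \ref{prop-criterion}, every $H$-invariant form on $\pi$ is square integrable, and by Lemma \ref{lem-dist} there is a nonzero one. Hence $\pi$ is an RDS representation.

Finally, $\tau\otimes{}^\sigma\tau$ is a quotient of $\pi_{N_n}$ by Frobenius reciprocity, and $|\omega_\tau(\varpi)|=1$. By (C), $\pi$ is not a discrete series representation of $G$.
\end{proof}

\section{A technical lemma}\label{sec-technical}
It remains to prove the decomposition used in Proposition \ref{prop-criterion}. It expresses the fact that the Gram--Schmidt process can be carried out with a bounded change of basis.

\begin{lem}\label{lem-gram}
Let $x\in X_m$. There are a compact set $\Omega\subset G_m$ and a finite set $\Gamma\subset G_m$ such that $G_m=ZH^x\,\Gamma A^-\Omega$ and $x\cdot\gamma$ is diagonal for every $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
We first show, by induction on $m$, that there is a compact set $\Omega_m\subset G_m$ such that every element of $X_m$ is made diagonal by some element of $\Omega_m$. The case $m=1$ is trivial. Let $\mathbb P$ be the projective space of the $F$-vector space of all $m\times m$ Hermitian matrices. A nonzero Hermitian form has an anisotropic vector, so the open sets
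\[
\mathbb P_g=\{[z]\in\mathbb P:(z\cdot g)_{11}\neq0\},\qquad g\in G_m,
\]
cover $\mathbb P$. The matrix
\[
u_g(z)=1-\sum_{j>1}\frac{(z\cdot g)_{1j}}{(z\cdot g)_{11}}\,e_{1,j}
\]
depends continuously on $[z]\in\mathbb P_g$, and $z\cdot(gu_g(z))$ is block diagonal of type $(1,m-1)$. The compact space $\mathbb P$ is a finite union of compact sets, each contained in some $\mathbb P_g$. So a compact set of matrices $gu_g(z)$ suffices to put every $z\in X_m$ in this block form. Applying the induction hypothesis to the second block gives $\Omega_m$.

Next, fix a set $\Sigma$ of representatives for the finite group $F^\times/F^{\times2}$. The entries of a diagonal element of $X_m$ can be written as $y_j(\varpi^{k_j}c_j)^2$, with $y_j\in\Sigma$ and $c_j\in\mathcal O_F^\times$. After a permutation we have $k_1\geq\dots\geq k_m$, so that $\diag(\varpi^{k_1},\dots,\varpi^{k_m})\in ZA^-$. With $\Omega=\GL_m(\mathcal O_E)\,\Omega_m^{-1}$, it follows that
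\[
X_m=\bigcup_y\,y\cdot(ZA^-\Omega),
\]
where $y$ runs over the finitely many diagonal matrices with diagonal entries in $\Sigma$. For each such $y$ in the orbit of $x$, choose $\gamma$ with $x\cdot\gamma=y$. These elements form the required set $\Gamma$.
\end{proof}

\end{document}
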